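\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

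\title{Free modules in the homology of Torelli groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\I_g$ be the Torelli group of a closed oriented surface of genus~$g$. Gaifullin proved that $\HH_k(\I_g;\Z)$ contains a free abelian group of infinite rank for $2g-3\le k\le 3g-6$. We prove that, for $g\ge 6$ and in each of these degrees, it contains a free module of infinite rank over the group ring of $\Sp(2g,\Z)$. Hence every countable $\Sp(2g,\Z)$-module is a subquotient of it. For $g\ge4$ and $2g-3\le k\le 3g-5$, we prove the same with the centre of $\Sp(2g,\Z)$ acting by a specified sign. The proofs combine the complex of cycles with the dynamics of $\Sp(2g,\Z)$ on isotropic Grassmannians.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S_g$ is a closed oriented surface of genus~$g$, $H=\HH_1(S_g)$, and $G=\Sp(H)\cong\Sp(2g,\Z)$. Homology has integral coefficients unless others are shown. The \textit{Torelli group}~$\I_g$ consists of the mapping classes acting trivially on~$H$. Since $\Mod(S_g)/\I_g=G$, conjugation makes each $\HH_k(\I_g)$ a module over~$\Z[G]$.

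In low degrees these modules are small. Extending results of Johnson and of Minahan and Putman~\cite{MiPu25}, Gaifullin~\cite{Gai26a} showed that for $k\le g-2$ the group $\HH_k(\I_g)$ is finitely generated and is annihilated by $(t-1)^{k+1}$ for every transvection~$t$. He also proved that $\HH_2(\I_3)$ is finitely generated~\cite{Gai26b}.

In high degrees they are not finitely generated as abelian groups. This was known for $\HH_1(\I_2)$ and $\HH_3(\I_3)$ by work of Mess and of Johnson and Millson, see~\cite{Mes92}. Bestvina, Bux, and Margalit~\cite{BBM} proved it for the top degree $3g-5$. The main theorem of Gaifullin's paper~\cite{Gai18} says that $\HH_k(\I_g)$ contains a free abelian group of infinite rank for $g\ge3$ and $2g-3\le k\le 3g-6$. We strengthen it as follows.

\begin{theorem}\label{thm_main}
Suppose that $g\ge 6$ and $2g-3\le k\le 3g-6$. Then $\HH_k(\I_g)$ contains a free $\Z[\Sp(2g,\Z)]$-module of infinite rank.
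\end{theorem}

As $\HH_k(\I_g)$ is countable, no larger free submodule is possible. The contrast with low degrees is complete in the following sense.

\begin{cor}
For these $g$ and~$k$, no nonzero element of $\Z[G]$ annihilates $\HH_k(\I_g)$, and every countable $\Z[G]$-module is a subquotient of $\HH_k(\I_g)$.
\end{cor}

We treat the two eigenvalues of the central element $\iota=-\mathrm{id}_H$ separately. For $\epsilon=\pm1$ put $R_\epsilon=\Z[G]/(\iota-\epsilon)$.

\begin{theorem}\label{thm_signs}
Suppose that $m\in\{1,2\}$, $g\ge 2m+2$, and $2g-3\le k\le 3g-4-m$. Put $\epsilon=(-1)^{g+k+m}$. Then $\HH_k(\I_g)$ contains a free $R_\epsilon$-module of infinite rank.
\end{theorem}

The case $m=1$ gives, for all $g\ge4$ and $2g-3\le k\le3g-5$, a free module of infinite rank over the group ring of any subgroup of~$G$ not containing~$\iota$. Its sign is that of the classes in~\cite[Theorem~1.7]{Gai18}. The case $m=2$ needs classes of the opposite sign.

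\begin{remark}
The closest earlier results on module structure known to us are these. The classes of~\cite{BBM} span a permutation-type module, as noted in~\cite{ChFa}, and Spiridonov~\cite{Spi22} described $\HH_4(\I_3)$ as an induced module. The top homology of the Johnson kernel~$\mathcal{K}_g$ contains a free module over the group ring of the abelian group $\I_g/\mathcal{K}_g$, see~\cite{Gai19}.
\end{remark}

\begin{remark}
We do not enlarge the range of degrees. In particular, we do not decide whether $\HH_k(\I_g)$ is finitely generated for all $k\le 2g-4$. For $g=4,5$, and for $k=3g-5$, we obtain free modules of only one sign. In genus~$3$ we obtain none.
\end{remark}

Section~\ref{s_classes} constructs the homology classes and states an independence theorem for their translates. Section~\ref{s_cycles} recalls the complex of cycles and the quotient complexes of~\cite{Gai18}, which we use to detect the classes. Sections~\ref{s_sub} and~\ref{s_two} contain the two computations needed, and Section~\ref{s_indep} proves the independence theorem. Our classes have large stabilizers in~$G$, so no one of them generates a free module. In Section~\ref{s_ping} we show how to choose a finite sum of translates that does. Section~\ref{s_proofs} completes the proofs.

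\section{Construction of homology classes}\label{s_classes}

\subsection{A tower of subgroups}
Write $S_2$ as the union of two one-holed tori $X_1,X_2$ glued along a curve~$\delta_2$. For $j\ge2$, choose an open disc $D_j\subset X_j$ and a non-separating simple closed curve $\beta_j\subset X_j$ through its centre. Form $S_{j+1}$ by gluing a one-holed torus~$X_{j+1}$ to $S_j\setminus D_j$ along $\delta_{j+1}=\partial D_j$. Put $V_j=\HH_1(X_j)$. Then $H=V_1\oplus\dots\oplus V_g$ is an orthogonal splitting. We make all choices symmetric under a hyperelliptic involution~$\sigma$, which preserves each $X_j$ and~$D_j$ and reverses each~$\beta_j$.

Let $US_j$ be the unit tangent bundle, and let $T_c$ denote the Dehn twist about~$c$. We use the Birman exact sequence~\cite[Section~4.2]{FaMa}
$$
1\to\pi_1(US_j)\to\Mod(S_j\setminus D_j)\to\Mod(S_j)\to1 .
$$
Put $\Pi_2=\langle T_{\delta_2}\rangle$, and let $\Pi_{j+1}$ be the preimage of~$\Pi_j$ in $\Mod(S_j\setminus D_j)$. Extension by the identity makes $\Pi_{j+1}$ a subgroup of~$\I_{j+1}$ supported outside~$X_{j+1}$.

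The projection $B\Pi_{j+1}\to B\Pi_j$ is a bundle with fibre~$US_j$. Since $\Pi_j$ is supported outside~$X_j$, it contains the trivial subbundle $B\Pi_j\times UX_j$. For a simple closed curve $c\subset X_j$, let $U_c$ be the torus of unit vectors based on~$c$. If $c$ passes through the centre of~$D_j$, then $\pi_1(U_c)$ is generated by $T_{\delta_{j+1}}$ and $T_cT_{c'}^{-1}$, where $c,c'$ now denote the two copies of the curve on either side of~$D_j$. We obtain two homomorphisms
$$
\tau\colon\HH_q(\Pi_j)\to\HH_{q+3}(\Pi_{j+1}),\qquad
\lambda\colon\HH_q(\Pi_j)\to\HH_{q+2}(\Pi_{j+1}).
$$
The first is the transfer, which takes a cycle to its preimage. The second is $\lambda(u)=u\times[U_{\beta_j}]$.

\subsection{The classes}
Fix $m\in\{1,2\}$, $g\ge m+2$, and $2g-3\le k\le 3g-4-m$. Put
$$
n=g-m-1,\qquad t=k-2g+3,
$$
so that $0\le t\le n$. Define $z_{m+1}\in\HH_{2m-1}(\Pi_{m+1})$ by
$$
z_2=[T_{\delta_2}]\quad\text{if }m=1,\qquad\qquad z_3=[US_2]\quad\text{if }m=2 .
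$$
Apply $\lambda$ to this class $n-t$ times, and then apply $\tau$ to the result $t$~times. This gives a class in $\HH_k(\Pi_g)$. We denote it, and also its image in $\HH_k(\I_g)$, by~$z$.

For $m=1$, applying only~$\lambda$ gives the abelian cycles of~\cite{Gai18}, and applying only~$\tau$ is the construction of~\cite{BBM}. The class $[US_2]$ goes back to Johnson and Millson.

\begin{propos}\label{p_sign}
We have $\iota z=(-1)^{g+k+m}z$.
\end{propos}

\begin{proof}
Conjugation by~$\sigma$ preserves every~$\Pi_j$, fixes every~$T_{\delta_j}$, and acts trivially on $\HH_3(US_j)$. It inverts $T_{\beta_j}T_{\beta_j'}^{-1}$. So it fixes $z_{m+1}$, commutes with~$\tau$, and anticommutes with~$\lambda$. Finally, $n-t\equiv g+k+m \pmod 2$.
\end{proof}

Let $\mathfrak{S}\subset G$ be the symmetric group permuting the~$V_i$ together with chosen symplectic bases of them. Put
$$
G_m=\Sp(V_1\oplus\dots\oplus V_m)\times\prod_{i>m}\Sp(V_i),\qquad \Theta=\mathfrak{S}\,G_m\subset G .
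$$

\begin{theorem}\label{thm_indep}
In $\HH_k(\I_g;\Q)$, the class $z$ does not lie in the span of the classes $sz$ with $s^{-1}\notin\Theta$.
\end{theorem}

\section{Complex of cycles}\label{s_cycles}

Let $x\in H$ be primitive. Call an oriented multicurve~$M$ \textit{admissible} if
\begin{enumerate}
\item $x$ is a combination of the classes of all components of~$M$ with positive coefficients, and
\item no non-trivial combination of these classes with nonnegative coefficients vanishes.
\end{enumerate}
The nonnegative weightings of~$M$ representing~$x$ form a polytope~$P_M$. These polytopes are the cells of the \textit{complex of cycles}~$\B(x)$. It is contractible, and $\I_g$ acts on it without rotations; see~\cite{BBM} and \cite[Section~3]{Gai18}. Thus $\HH_*(\I_g)$ is the equivariant homology of its chain complex.

\subsection{The multicurve $N$}\label{ss_N}
Choose primitive classes $a_i\in V_i$ with $a_i\cdot[\beta_i]=1$ for $2\le i<g$. Represent them by curves $\alpha_i\subset X_i$. For $2\le i<g$, let $\alpha_i$ pass through the centre of~$D_i$ and meet $\beta_i$ only there. Put
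\begin{equation}\label{eq_x}
x=a_1+\dots+a_g\quad\text{if }m=1,\qquad\qquad x=a_3+\dots+a_g\quad\text{if }m=2 .
\end{equation}
Start with $N_2=\alpha_1\cup\alpha_2$ if $m=1$, and with $N_3=\alpha_3$ if $m=2$. Obtain $N_{j+1}\subset S_{j+1}$ from~$N_j$ by replacing $\alpha_j$ with copies $\alpha_j,\alpha_j'$ on either side of~$D_j$, and adding~$\alpha_{j+1}$. Put $b_j=T_{\alpha_j}T_{\alpha'_j}^{-1}$ and $N=N_g$. The cell $P_N$ is an $n$-cube.

The components of $S_g\setminus N$ are $Y_{m+1},\dots,Y_g$, where $Y_j\supset\delta_j$. All are four-punctured spheres, except that for $m=2$ the surface $Y_3$ has genus~$2$ and two punctures. In the terminology of~\cite{Gai18}, $N$ is an $\alpha$-multicurve of type~$m$. Write $\Stab N$ for its stabilizer in~$\I_g$. We use two results from that paper.

\begin{fact}[{\cite[Propositions 6.2 and 7.3]{Gai18}}]\label{f_ind}
Divide $C_*(\B(x))$ by the span of the cells $P_M$ such that $M$ contains no multicurve from the orbit $\I_gN$. The quotient is induced from the complex $C^N$ of $\Stab N$-modules spanned by the cells $P_M$ with $M\supseteq N$.
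\end{fact}

By Shapiro's lemma, the quotient map gives a homomorphism
$$
\Phi\colon\HH_k(\I_g)\to\HH_k^{\Stab N}(C^N).
$$

\begin{fact}[{\cite[Propositions 8.1 and 8.9]{Gai18}}]\label{f_stab}
The image of $\Stab N$ in $\prod\PMod(Y_j)$ is a product $\prod K_j$. If $Y_j$ is a sphere, then $K_j$ is the normal closure of~$T_{\delta_j}$, and it is a free group having $T_{\delta_j}$ among its free generators. If $Y_j$ has genus~$2$, then $K_j$ consists of the classes acting trivially on $\HH_1(Y_j)$.
\end{fact}

\subsection{Local complexes}
Let $M\supseteq N$ be admissible, and let $M_j$ be the part of $M\setminus N$ lying in~$Y_j$. Two weightings of~$M$ representing~$x$ differ by the boundary of a real function on the set of components of $S_g\setminus M$. Hence each $N\cup M_j$ is admissible. Moreover, near an interior point of~$P_N$, the cell $P_M$ is the product of $P_N$ and cones $Q_{M_j}$. Here $Q_{M_j}$ consists of the functions on the components of $Y_j\setminus M_j$, modulo constants, that do not decrease across any of the cooriented curves of~$M_j$.

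Let $C(Y_j)$ be the chain complex with one generator of degree $\dim Q_{M_j}$ for each oriented multicurve $M_j\subset Y_j$ with $N\cup M_j$ admissible. Its differential is given by the facets of the cones, and its only generator of degree~$0$ is the empty multicurve. The product description gives an equivariant chain map
\begin{equation}\label{eq_local}
C^N\to\bigotimes_j C(Y_j)
\end{equation}
that lowers degrees by~$n$ and takes $P_N$ to the product of the empty multicurves.

\begin{lem}\label{l_sphere}
If $Y_j$ is a sphere, then $[T_{\delta_j}]$ has nonzero image in $\HH_1^{K_j}(C(Y_j);\Q)$.
\end{lem}

\begin{proof}
The remaining generators have degree~$1$ and correspond to single curves that do not separate~$S_g$. The stabilizer of such a curve in $\PMod(Y_j)$ is generated by its twist. This twist generates $\PMod(Y_j)/K_j\cong\Z$, by the lantern relation. So $K_j$ permutes these generators freely, and $\HH_1(K_j;\Q)$ injects into $\HH_1^{K_j}(C(Y_j);\Q)$. Now apply Fact~\ref{f_stab}.
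\end{proof}

\section{An acyclic subcomplex}\label{s_sub}

\subsection{Construction}
For the moment let $x$ be any primitive class. Write $x=\sum l_ia_i$ with $a_i\in V_i$ primitive and $l_i\ge0$. Let $\alpha_i\subset X_i$ represent~$a_i$ if $l_i>0$, and let $\alpha_i$ be empty otherwise.

A \textit{lift} of an oriented multicurve $M\subset S_j$ is an oriented multicurve in $S_j\setminus D_j$ whose components represent in~$S_j$ exactly the oriented isotopy classes occurring in~$M$. At most one class can occur twice, its two copies bounding an annulus containing~$D_j$. By~\cite[Theorem~7.1]{KLS}, the lifts of~$M$ correspond to the cells of the tree $T(M)$ dual to the preimage of~$M$ in the universal cover. Edges correspond to lifts with a doubled curve.

Put $\M_2=\{\alpha_1\cup\alpha_2\}$. Let $\M_{j+1}$ consist of all unions of~$\alpha_{j+1}$ with a lift of a member of~$\M_j$. For $M\in\M_j$, the nonnegative weightings with total weight~$l_i$ in each class~$a_i$ form a product of simplices. These are the cells of a complex~$\Y_j$ on which $\Pi_j$ acts, and $\Y_g$ is a subcomplex of~$\B(x)$.

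\begin{propos}\label{p_acyclic}
The complexes $\Y_j$ are acyclic.
\end{propos}

\begin{proof}
The complex $\Y_2$ is a point. Filling in~$D_j$ gives a cellular map $\Y_{j+1}\to\Y_j$. Filter $C_*(\Y_{j+1})$ by the preimages of skeleta. The summand of the associated graded complex lying over~$P_M$ is $C_*(T(M))$, shifted by $\dim P_M$. Trees are acyclic, so the map is a homology isomorphism.
\end{proof}

\begin{cor}\label{c_support}
Let $x$ and $\Phi$ be as in Section~\ref{ss_N}, and let $s\in G$. If some $a_i$ with $i>m$ lies in none of $sV_1,\dots,sV_g$, then $\Phi(sz)=0$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{p_acyclic} to the class $s^{-1}x$, and transport the result by a mapping class inducing~$s$. This shows that $sz$ comes from the equivariant homology of a subcomplex of~$\B(x)$ all of whose curves have classes in $\bigcup_j sV_j$. No cell of this subcomplex contains a multicurve from $\I_gN$.
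\end{proof}

\subsection{Computation of $\Phi(z)$}
Now let $x$ be given by~\eqref{eq_x}. Then $\Y_{m+1}$ is a point, and $N_j$ gives a cell of~$\Y_j$ of the top dimension $d_j=j-m-1$. Let $A_j$ be its stabilizer in~$\Pi_j$. Then
$$
A_{m+1}=\Pi_{m+1},\qquad A_{j+1}=A_j\times\pi_1(U_{\alpha_j})=A_j\times\langle T_{\delta_{j+1}},b_j\rangle ,
$$
because $\pi_1(U_{\alpha_j})$ is the stabilizer in $\pi_1(US_j)$ of the relevant edge of $T(N_j)$. Let $J$ be the set of the $t$ indices~$j$ at which $\tau$ was applied in the definition of~$z$.

\begin{propos}\label{p_leading}
Up to sign, $\Phi(z)$ is the image of the class
\begin{equation}\label{eq_leading}
z_{m+1}\times[T_{\delta_{m+2}}]\times\dots\times[T_{\delta_g}]\times\prod_{j\in J}[b_j]\ \in\ \HH_{k-n}(A_g)
\end{equation}
under the map to $\HH_k^{\Stab N}(C^N)$ induced by the inclusion of the generator~$P_N$.
\end{propos}

\begin{proof}
Projection of $C_*(\Y_j)$ onto the orbit of the top cell $N_j$ is a chain map. It defines a class $\theta_j\in\HH^{d_j}(\Pi_j;\Z[\Pi_j/A_j])$, and capping with it gives
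$$
\partial_j\colon\HH_q(\Pi_j)\to\HH_{q-d_j}(A_j).
$$
We claim that
\begin{equation}\label{eq_step}
\partial_{j+1}\tau u=\pm\,\partial_ju\times[U_{\alpha_j}],\qquad
\partial_{j+1}\lambda u=\pm\,\partial_ju\times[T_{\delta_{j+1}}].
\end{equation}

Let $\widetilde A_j$ be the preimage of~$A_j$ in~$\Pi_{j+1}$. The projection defining~$\theta_{j+1}$ can be made in two steps. First keep only the cells lying over the orbit of~$N_j$. They form the complex induced from the $\widetilde A_j$-complex $C_*(T(N_j))$, shifted by~$d_j$. In homology this step is the cap product with the pullback of~$\theta_j$. By the projection formula, it takes $\tau u$ and $\lambda u$ to $\pm\tau\partial_ju$ and $\pm\lambda\partial_ju$ in $\HH_*(\widetilde A_j)$.

Then keep only the edges of the tree that lie over~$\alpha_j$. The space $B\widetilde A_j$ is a $US_j$-bundle over $BA_j$, and the tree is dual to the hypersurfaces lying over the components of~$N_j$. So the second step is the intersection with the hypersurface $BA_j\times U_{\alpha_j}=BA_{j+1}$. The manifold $US_j$ meets $U_{\alpha_j}$ in all of~$U_{\alpha_j}$, while $U_{\beta_j}$ meets it transversally in one fibre circle. This proves~\eqref{eq_step}. Hence $\partial_gz$ is the class~\eqref{eq_leading}, up to sign.

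It remains to check that a cell $M$ of~$\Y_g$ containing a multicurve from $\I_gN$ lies in $\Pi_gN$. By dimension, $M$ is a top cell and $M\in\I_gN$. In particular, for $m+1<i\le g$, some component of its complement has boundary classes exactly $a_{i-1}$ and~$a_i$. We show by induction on~$j$ that a top cell of~$\Y_j$ with this property for $i\le j$ lies in $\Pi_jN_j$.

Such a cell is obtained by doubling a curve of a top cell $M'$ of~$\Y_{j-1}$. Only one complementary component is adjacent to~$\alpha_j$, so the doubled curve has class~$a_{j-1}$. The other components show that $M'$ has the same property, so we may assume that $M'=N_{j-1}$. Finally, $\pi_1(US_{j-1})$ is transitive on the edges of $T(N_{j-1})$ lying over~$\alpha_{j-1}$.
\end{proof}

\section{The component of genus two}\label{s_two}

In this section $m=2$. We write $Y=Y_3$ and $K=K_3$, and denote the punctures by $p$ and~$q$. The group $\pi_1(US_2)$ maps to~$K$ by pushing a disc $D$ that contains both punctures.

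\begin{propos}\label{p_two}
The class $[US_2]$ has nonzero image in $\HH_3^K(C(Y);\Q)$.
\end{propos}

The class is not of top degree, so the dimension argument used in~\cite{Gai18} does not apply. We use periods of harmonic functions instead, in the spirit of the second proof of contractibility in~\cite{BBM}.

\begin{proof}
Projectivizing the cones $Q_M$ with $M\ne\varnothing$ gives the cells~$e_M$ of a complex~$\CL$, and $C(Y)$ is its shifted augmented chain complex. So we must show that $[US_2]$ is not in the image of $\HH_3^K(\CL;\Q)\to\HH_3(K;\Q)$.

With a suitable naming of the punctures, an oriented multicurve $M\subset Y$ gives a cell exactly when its dual directed graph has no directed cycles and each edge lies on a directed path from~$q$ to~$p$. The dimension of~$e_M$ is the number of components of $Y\setminus M$ minus~$2$. It is at most~$2$, since $\chi(Y)=-4$.

\smallskip
\textit{Step 1: a class detecting $[US_2]$.}
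Each point of $\Teich(Y)$ carries a harmonic function~$f$, unique up to a constant, with logarithmic singularities and unit flux from~$q$ to~$p$. The periods of $*df$ give a $K$-invariant map
$$
y\colon\Teich(Y)\to\mathbb{A}\cong\R^4 ,
$$
where $\mathbb{A}$ is the affine space of homomorphisms $\HH_1(Y)\to\R$ equal to~$1$ on the puncture class. The value of~$y$ is never integral. Otherwise $\exp\bigl(2\pi(f+i\int{*df})\bigr)$ would be a meromorphic function of degree~$1$ on a surface of positive genus.

Let $y_0\in\mathbb{A}$ be the integral point that vanishes on $\HH_1(Y\setminus D)$. We obtain a homomorphism
$$
y_*\colon\HH_3(K;\Q)\to\HH_3(\mathbb{A}\setminus y_0;\Q)=\Q .
$$
Represent $[US_2]$ by fixing a Riemann surface~$C$ and taking $p=\exp_q(\varepsilon v)$, with $v\in UC$ and $\varepsilon$ small. For harmonic forms~$\eta$ on~$C$, the bilinear relations give
$$
\int_C(y-y_0)\wedge\eta=\pm\int_q^p\eta=\pm\varepsilon\,\eta(v)+O(\varepsilon^2).
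$$
So the resulting map $UC\to S^3$ is homotopic to a map of circle bundles covering the canonical double cover $C\to\mathbb{P}^1$. Therefore $y_*[US_2]=\pm2$.

\smallskip
\textit{Step 2: contractible subsets of $\Teich(Y)$.}
Let $\T_M$ be the set of points at which every component of~$M$ is isotopic to a regular level curve of~$f$, with $f$ increasing along its coorientation. We claim that $\T_M$ is contractible.

Cut along these level curves and attach half-infinite flat cylinders. This gives a point of $\Teich(X)$ for each component $X$ of $Y\setminus M$. It also gives a positive flow $\gamma\mapsto y(\gamma)$ of total value~$1$ on the dual graph. The positive flows form a nonempty convex set, so the space of all such data is contractible.

The data determine the extension of~$f$ to each~$X$, up to a constant~$c_X$. Conversely, the pieces can be reglued along level curves exactly when, for every component $\gamma$ of~$M$, the ranges of levels on the two cylindrical ends at~$\gamma$ overlap. If $\gamma$ leads from $X$ to~$X'$, this is a strict lower bound on $c_{X'}-c_X$. These are open conditions, and their solution set is convex. It is nonempty because the graph has no directed cycles. The remaining parameters are one real twist for each~$\gamma$. This proves the claim.

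\smallskip
\textit{Step 3: the image of $\T_M$.}
Call a component of~$M$ \textit{special} if it separates $p$ from~$q$. Both of its sides are then twice-punctured tori, and $M$ has at most one such component. Let $\Omega_M\subset\mathbb{A}$ be defined by the following conditions:
\begin{itemize}
\item $y(\gamma)>0$ for every component $\gamma$ of~$M$;
\item if $M$ has a special component, then $y$ differs from $y_0$ on the homology of each of its two sides.
\end{itemize}
Then $y(\T_M)\subset\Omega_M$. The second condition follows by applying the degree~$1$ argument of Step~1 to each side, after attaching a cylinder to it.

If $M$ has no special component, then $\Omega_M$ is convex. It does not contain~$y_0$, since a positive integral flow of value~$1$ would force the dual graph to be a path.

If $M$ has a special component, then $\Omega_M$ is a product of two factors, one for each side, and again misses~$y_0$. A side not cut by~$M$ contributes a punctured plane. A side cut by~$M$ consists of two pairs of pants and contributes an open strip. The number of cut sides is $\dim e_M$. Thus in all cases
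\begin{equation}\label{eq_dim}
\HH_i(\Omega_M)=0\quad\text{for } i>2-\dim e_M .
\end{equation}

\textit{Step 4: conclusion.}
Both $\T_M$ and $\Omega_M$ decrease as $M$ grows, and $\Omega_M$ depends only on the $K$-orbit of~$M$. Form $\widetilde\CL$ by replacing each cell $e_M$ of~$\CL$ with $e_M\times\T_M$. Form $\mathcal{E}$ by replacing each cell of $\CL/K$ with $e_M\times\Omega_M$. By Step~2, the projection $\widetilde\CL\to\CL$ induces an isomorphism in equivariant homology. Hence the composite
$$
\HH_3^K(\CL;\Q)\to\HH_3(K;\Q)\xrightarrow{y_*}\Q
$$
factors through $\HH_3(\mathcal{E};\Q)$. This group vanishes by~\eqref{eq_dim} and the filtration by skeleta. Since $y_*[US_2]\ne0$, the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm_indep}}\label{s_indep}

We first show that $\Phi(z)\ne0$ rationally, for every choice of the classes~$a_i$ in Section~\ref{ss_N}.

Let $\nu_i\in\bigwedge^2V_i$ be the symplectic bivector. The Johnson homomorphism
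$$
\I_g\to\textstyle\bigwedge^3H\big/\bigl(H\wedge\sum_i\nu_i\bigr)
$$
takes $b_j$ to $\pm a_j\wedge(\nu_{j+1}+\dots+\nu_g)$, see~\cite[Section~6.6]{FaMa}. These elements are linearly independent for $2\le j<g$. So there is a homomorphism $\psi\colon\I_g\to\Z^t$ taking the $b_j$ with $j\in J$ to linearly independent vectors.

Map $\Stab N$ to $\prod K_j\times\Z^t$ using~$\psi$, and let $\Z^t$ act trivially on the target of~\eqref{eq_local}. By the K\"unneth theorem we get a homomorphism
$$
\HH_*^{\Stab N}(C^N;\Q)\to\bigotimes_j\HH_*^{K_j}(C(Y_j);\Q)\otimes\HH_*(\Z^t;\Q).
$$
The $b_j$ have trivial image in $\prod K_j$, and those with $j\in J$ span a sublattice of finite index in~$\Z^t$. By Proposition~\ref{p_leading}, the image of $\Phi(z)$ is therefore a nonzero multiple of
$$
z_{m+1}\otimes[T_{\delta_{m+2}}]\otimes\dots\otimes[T_{\delta_g}]\otimes[\Z^t].
$$
Every factor is nonzero, by Lemma~\ref{l_sphere} and Proposition~\ref{p_two}. Hence $\Phi(z)\ne0$.

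Now let $s$ range over a finite set with $s^{-1}\notin\Theta$. For each~$s$, there is an $i>m$ such that $V_i$ is not among $sV_1,\dots,sV_g$. Otherwise $s\varpi\in G_m$ for some $\varpi\in\mathfrak{S}$, and then $s^{-1}\in\Theta$. For this~$i$, each intersection $V_i\cap sV_j$ has rank at most~$1$.

The condition $a_i\cdot[\beta_i]=1$ allows infinitely many directions for~$a_i$. So we can choose all the $a_i$ outside these finitely many lines. Corollary~\ref{c_support} then gives $\Phi(sz)=0$ for every $s$ in our set, while $\Phi(z)\ne0$. \qed

\section{A ping-pong argument}\label{s_ping}

From now on $g\ge2m+2$ and $d=m+2$. Declare the chosen symplectic basis of $H_\R=H\otimes\R$ orthonormal. This gives a norm on $\bigwedge^dH_\R$, and $\mathfrak{S}$ acts by isometries. Let $\CG$ be the Grassmannian of isotropic $d$-planes in~$H_\R$. A vector $\xi$ lies \textit{over} $E\in\CG$ if it spans $\bigwedge^dE$.

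\begin{lem}\label{l_proper}
There is a nonempty open set $\Omega\subset\CG$ with the following properties.
\begin{enumerate}
\item For every $C$, only finitely many $p\in\Theta$ satisfy $\|p\xi\|\le C$ for some unit vector $\xi$ over~$\Omega$.
\item $p\Omega\cap\Omega=\varnothing$ for all $p\in\Theta\setminus\{1,\iota\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega_i$ be the intersection form on~$V_i$, extended by zero on the other summands. Call $E$ \textit{good} if it projects onto $(V_1\oplus\dots\oplus V_m)_\R$ and onto every $(V_i)_\R$, and the restrictions of $\omega_{m+1},\dots,\omega_{2m+2}$ to~$E$ satisfy the following condition.
\begin{itemize}
\item For $m=1$, they form a basis of $\bigwedge^2E^*$.
\item For $m=2$, they span a subspace of signature $(3,1)$ or $(1,3)$ for the wedge pairing on $\bigwedge^2E^*$. This pairing has signature $(3,3)$, so the orthogonal complement is definite.
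\end{itemize}

Being good is an open condition. To see that good planes exist, choose $g-m$ forms of rank~$2$ on~$\R^d$ such that the first $d$ satisfy the condition and the sum of all has rank~$2m$. For $m=1$ any generic choice works. For $m=2$ take generic vectors in one half of the light cone of a subspace of signature~$(3,1)$. Realize these forms by surjections onto the $(V_i)_\R$ with $i>m$, and realize minus their sum by a surjection onto $(V_1\oplus\dots\oplus V_m)_\R$. The sum of these maps embeds $\R^d$ as a good isotropic plane.

For $\xi$ over~$E$, let $\Delta(\xi)$ be the determinant of $\omega_2|_E,\omega_3|_E,\omega_4|_E$ evaluated on $\xi\otimes\xi$ if $m=1$. Let $\Delta(\xi)=(\omega_3\wedge\omega_4)(\xi)$ if $m=2$. This function is analytic, $G_m$-invariant, homogeneous of positive degree, and nonzero over good planes. Choose a nonempty open set~$\Omega_0$ whose closure consists of good planes~$E$ such that $\Delta\ne0$ over $\varpi E$ for all $\varpi\in\mathfrak{S}$.

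We prove~(1) for~$\Omega_0$. We may assume that $p\in G_m$. Let $\xi$ be a unit vector over $E\in\Omega_0$ with $\|p\xi\|\le C$, and put $A=p|_E\colon E\to pE$. Then $|\det A|=\|p\xi\|$ is bounded above. It is also bounded away from zero, by invariance of~$\Delta$.

The induced map $B\colon\bigwedge^2E^*\to\bigwedge^2(pE)^*$ takes $\omega_i|_E$ to $\omega_i|_{pE}$ for $i>m$, and the latter forms are bounded. For $m=1$ this bounds~$B$. For $m=2$, the map $B$ multiplies the wedge pairing by $\pm(\det A)^{-1}$. So the images of our four forms range over a compact set of quadruples with nondegenerate Gram matrix. Their orthogonal complements are uniformly definite, and again $B$ is bounded.

Let $\mu_1\ge\dots\ge\mu_d$ be the singular values of~$A$. We have shown that all products $\mu_i\mu_j$ with $i\ne j$ are bounded away from zero. Their product is a power of $|\det A|$, so each is also bounded above. Hence $\mu_1^2=(\mu_1\mu_2)(\mu_1\mu_3)/(\mu_2\mu_3)$ is bounded. Since $E$ projects onto each summand preserved by~$G_m$, uniformly over~$\Omega_0$, the integral matrix $p$ is bounded. This proves~(1).

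If $p\in\Theta$ takes a plane of~$\Omega_0$ to a plane of~$\Omega_0$, then invariance of~$\Delta$ and the choice of~$\Omega_0$ bound the corresponding $\|p\xi\|$. By~(1), there are only finitely many such~$p$. Each of them other than $1$ and $\iota$ has a nowhere dense fixed set in the connected analytic manifold~$\CG$. Take for $\Omega$ a small neighbourhood of a point of~$\Omega_0$ outside these fixed sets.
\end{proof}

The next proof uses proximal elements, as in Tits' ping-pong~\cite{Tits}. It also uses the fact that a lattice in $\Sp(2g,\R)$ acts minimally on every flag manifold~\cite[Lemma~8.5]{Mos}. In particular, all $G$-orbits in~$\CG$ are dense.

\begin{propos}\label{p_ping}
There are $h_1,\dots,h_r\in G$ with the following property. Let $S\subset G$ be a nonempty finite set with $S\cap\iota S=\varnothing$. Then there are $s\in S$ and $i$ such that
$$
h_j{s'}^{-1}sh_i^{-1}\notin\Theta\qquad\text{for all }(s',j)\in S\times\{1,\dots,r\}\text{ other than }(s,i).
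$$
\end{propos}

\begin{proof}
Let $a\in G$ act by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ on $V_1,\dots,V_d$ and trivially on the other summands. Let $\rho>1$ be the larger eigenvalue of this matrix. On $\bigwedge^dH_\R$ the operator $a$ is positive and self-adjoint. Its top eigenvalue $\rho^d$ is simple, with a unit eigenvector $w$ over~$\CG$. All other eigenvalues are at most~$\rho^{d-1}$.

By minimality and compactness, there are $u_1,\dots,u_r\in G$ and $c>0$ such that every unit vector $\xi$ over~$\CG$ satisfies $|\langle u_i\xi,w\rangle|\ge c$ for some~$i$. By minimality again, there are $v_1,\dots,v_r\in G$ such that the vectors $v_iw$ lie over distinct points of~$\Omega$. Put $h_i=v_ia^Lu_i$. We claim that, for large~$L$ and for all $\xi$ and $i$ as above,
\begin{equation}\label{eq_expand}
\|h_j^{-1}ph_i\xi\|>1\qquad\text{for all $j$ and all $p\in\Theta$, unless $j=i$ and $p\in\{1,\iota\}$.}
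\end{equation}

Indeed, $h_i\xi$ has norm at least a constant times~$\rho^{dL}$. Its normalization~$\xi'$ lies over a plane that tends to the plane of $v_iw$ as $L\to\infty$, uniformly in~$\xi$. For any vector~$\eta$ we have
$$
\rho^{dL}\|a^{-L}\eta\|\ge\max\bigl(\|\eta\|,\ \rho^L\dist(\eta,\R w)\bigr).
$$
Hence, with $c'>0$ independent of~$L$,
$$
\|h_j^{-1}ph_i\xi\|\ge c'\max\bigl(\|p\xi'\|,\ \rho^L\dist(p\xi',\R v_jw)\bigr).
$$
Once $\xi'$ lies over~$\Omega$, Lemma~\ref{l_proper}(1) gives $c'\|p\xi'\|>1$ for all $p$ outside a finite set independent of~$L$. For $p$ in this finite set, Lemma~\ref{l_proper}(2) gives $pv_iw\notin\R v_jw$, apart from the excluded cases. So the second term tends to infinity with~$L$. This proves~\eqref{eq_expand}.

Now choose $s\in S$ for which the operator norm $\|s^{-1}\|$ on $\bigwedge^dH_\R$ is largest. By the Cartan decomposition of $\Sp(2g,\R)$, this norm is attained at a unit vector $\xi_0$ over~$\CG$. Put $\xi=s^{-1}\xi_0/\|s^{-1}\|$, and choose $i$ for this~$\xi$. Suppose that $p=h_j{s'}^{-1}sh_i^{-1}$ lies in~$\Theta$. Then
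$$
\|{s'}^{-1}\|\ge\|{s'}^{-1}\xi_0\|=\|s^{-1}\|\cdot\|h_j^{-1}ph_i\xi\| .
$$
By the choice of~$s$ and~\eqref{eq_expand}, we get $j=i$ and $p\in\{1,\iota\}$. So $s'\in\{s,\iota s\}$, and hence $s'=s$.
\end{proof}

\section{Proofs of Theorems~\ref{thm_signs} and~\ref{thm_main}}\label{s_proofs}

Let $F\subset G$ be a free subgroup with an infinite basis $f_1,f_2,\dots$. The augmentation ideal of $\Z[F]$ is a free left module on the elements $f_i-1$. Each of the rings $R=\Z[G]$ and $R=R_\epsilon$ is free as a right $\Z[F]$-module, since $\iota\notin F$. Hence $\bigoplus_iR(f_i-1)\subset R$ is a free left $R$-module of infinite rank. It therefore suffices, in both theorems, to find a free submodule of rank one.

\begin{proof}[Proof of Theorem~\ref{thm_signs}]
Take $z$ from Section~\ref{s_classes} and $h_1,\dots,h_r$ from Proposition~\ref{p_ping}. Put
$$
\zeta=h_1^{-1}z+\dots+h_r^{-1}z\in\HH_k(\I_g).
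$$
By Proposition~\ref{p_sign}, $\iota\zeta=\epsilon\zeta$. A nonzero element of~$R_\epsilon$ can be written as $\sum_{s\in S}c_ss$, where $S$ is nonempty, $S\cap\iota S=\varnothing$, and all $c_s$ are nonzero integers. Suppose that it annihilates~$\zeta$. Choose $(s,i)$ as in Proposition~\ref{p_ping}, and multiply the relation by $h_is^{-1}$. We get
$$
c_sz+\sum_{(s',j)\ne(s,i)}c_{s'}\,\bigl(h_is^{-1}s'h_j^{-1}\bigr)z=0 .
$$
The inverse of each element in parentheses lies outside~$\Theta$. This contradicts Theorem~\ref{thm_indep}. Thus $R_\epsilon\zeta\cong R_\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
For $g\ge6$ and $2g-3\le k\le3g-6$, Theorem~\ref{thm_signs} applies with both values of~$m$. It gives classes $\zeta_+$ and $\zeta_-$ that freely generate modules over $R_{+1}$ and~$R_{-1}$. Suppose that $\varphi\in\Z[G]$ annihilates $\zeta_++\zeta_-$. Multiplying by $1\pm\iota$ gives $2\varphi\zeta_\pm=0$. The rings $R_{\pm1}$ are torsion-free as abelian groups, so $\varphi$ lies in both ideals $(\iota-1)$ and $(\iota+1)$. Then $\iota\varphi=-\varphi$ and $\iota\varphi=\varphi$, so $\varphi=0$. Hence $\zeta_++\zeta_-$ generates a free $\Z[G]$-module.
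\end{proof}

\end{document}
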